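\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Quadratic identities for $\wp$-functions]{Complete quadratic identities for the $\wp$-functions of an arbitrary curve in covariant form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the bordered determinant identities of Baker and Athorne to hyperelliptic curves of every genus and show that all other $\wp$-function identities follow from them. We prove that no non-hyperelliptic curve admits such formulae, and we give covariant identities which replace them and define the affine Jacobian of any curve.
\end{abstract}
\maketitle

\section{Introduction}
The Weierstrass equation expresses $\wp'^2$ as a cubic in $\wp$, and it generates every relation between these two functions. One would like equations with the same two properties for the functions $\wp_{ij}$ and $\wp_{ijk}$ of a curve of genus $g$. These functions are regular on the affine Jacobian, the complement of the theta divisor.

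In genus two Baker \cite{B1907} collected the products $\wp_{ijk}\wp_{lmn}$ into one bordered determinant. Athorne \cite{A2008} made this formula $\mathfrak{sl}_2$-covariant and found a doubly bordered analogue for hyperelliptic curves of genus three. He expected all other identities to follow from these, and raised the problem of non-hyperelliptic curves. Polarized versions in genus at most three are in \cite{A2011,EEO}, and England and Athorne \cite[\S3.2]{EA} point to a conjectural extension to higher genus. For hyperelliptic curves of any genus with a branch point at infinity, Buchstaber, Enolskii and Leykin \cite{BEL} showed that the matrix involved has rank at most three, and wrote the products $\wp_{ggi}\wp_{ggk}$ as minors of it. For non-hyperelliptic curves, relations have been computed in normal form for particular families \cite{EEO,Bern}.

This paper treats all curves. For a hyperelliptic curve of any genus we obtain
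\[
A(\mathbf l)A(\mathbf k)=\frac{(-1)^g}{4}
\begin{vmatrix}h&\mathbf l\\ \mathbf k^T&0\end{vmatrix},
\]
where $h$ is the covariant matrix of size $g+2$, the borders have $g-1$ columns, and $A$ is an explicit linear form in the $\wp_{ijk}$. We determine the whole ideal of relations (Theorem \ref{hyp}). Every differential identity follows from the displayed one by differentiation and cancellation (Theorem \ref{diff}), as Athorne expected.

Nothing of this shape holds for other curves: the products $\wp_{ijk}\wp_{lmn}$ are all cubic polynomials in the $\wp_{ij}$ only when the curve is hyperelliptic (Theorem \ref{only}). What holds on every curve $C$ is an identity on $C^3$,
\[
T^2=N^2-4\,\Omega_{12}\Omega_{23}\Omega_{31}.
\]
Here $\Omega$ and $T$ are generating forms for the $\wp_{ij}$ and the $\wp_{ijk}$, and $N$ is affine-linear in the $\wp_{ij}$ and $\binom g3$ further functions with double poles. Our main result (Theorem \ref{all}) is that this one identity cuts out the affine Jacobian, and that together with an identity linear in the $\wp_{ijk}$ it generates all relations.

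The tools are Fay's identities \cite{Fay}, the description of affine Jacobians by polynomial matrices \cite{Beau}, and classical invariant theory \cite{Weyl}. Dubrovin \cite{D1,D2} wrote logarithmic derivatives of theta functions as traces of products of projectors. The two displayed identities are short consequences of formulae of that kind, which we rederive in our normalization. The main work lies in the completeness statements and in Theorem \ref{only}.

Several other results are close to ours. Ben-Zvi and Biswas \cite{BB} proved that the $\wp_{ij}$ define a finite map on the affine Jacobian; we show that adjoining the $\wp_{ijk}$ gives a closed embedding. Anderson \cite{And} constructed projective models of Jacobians from sections on powers of the curve. An alternating three-index tensor like ours occurs in the theory of second order theta functions \cite{Gun,PP} and, at half-periods, in cyclic products of Szeg\H o kernels \cite{DHS}.

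\section{Klein relations and Szeg\H o kernels}
Let $C$ be a compact Riemann surface of genus $g\ge1$, with canonical bundle $K$ and a basis $\omega_1,\dots,\omega_g$ of holomorphic differentials. Let $u_1,\dots,u_g$ be the corresponding flat coordinates on $J=\mathrm{Pic}^{g-1}(C)$, and let $\theta(u)$ be Riemann's theta function, whose divisor $\Theta$ consists of the effective classes. We count curves of genus one and two as hyperelliptic.

Fix a symmetric bidifferential $B$ whose only singularity is $dz_1dz_2/(z_1-z_2)^2$ on the diagonal $\Delta$. Write $B=B_0+\sum\kappa_{ij}\omega_i(P_1)\omega_j(P_2)$, where $B_0$ has vanishing $a$-periods, and put
\[
\wp_{ij}=\kappa_{ij}-\partial_i\partial_j\log\theta,\qquad \wp_{ijk}=\partial_k\wp_{ij}.
\]
The generating forms
\begin{equation}\label{gen}
\begin{aligned}
\Omega(P_1,P_2)&=B(P_1,P_2)-\sum\wp_{ij}\,\omega_i(P_1)\omega_j(P_2),\\
T(P_1,P_2,P_3)&=\sum\wp_{ijk}\,\omega_i(P_1)\omega_j(P_2)\omega_k(P_3)
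\end{aligned}
\end{equation}
depend neither on the basis nor on $B$. Identities written in terms of them are therefore covariant under any change of model of the curve. For objects on a power of $C$, numerical subscripts denote arguments: thus $\Omega_{13}=\Omega(P_1,P_3)$.

We recall the Szeg\H o kernel. Suppose that $L$ is a line bundle on $C$ and that $(L\boxtimes KL^{-1})(\Delta)$ has a section $S$ with residue $1$ along $\Delta$. If $s\in H^0(L)$, then $S(P,\cdot)s(\cdot)$ is a differential with at most one simple pole, of residue $-s(P)$. Hence $s=0$. Similarly $H^0(KL^{-1})=0$, and so $L\in J\setminus\Theta$. For such $L$ the K\"unneth formula shows that a section is determined by its residue, which is a constant. The space of sections is thus spanned by
\[
S(P,Q)=\frac{\theta(u+Q-P)}{\theta(u)E(P,Q)},
\]
where $u$ is the class of $L$ and $E(P,Q)\sim (z_P-z_Q)/\sqrt{dz_Pdz_Q}$ is the prime form.

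We use two identities of Fay \cite[Corollaries 2.12 and 2.19]{Fay}. The first is Klein's relation in the form
\begin{equation}\label{klein}
\Omega_{12}=-S_{12}S_{21}.
\end{equation}
The second is the trisecant identity
\[
1-\frac{S(P,Q')S(P',Q)}{S(P,Q)S(P',Q')}
=\frac{\theta(u+Q+Q'-P-P')\,\theta(u)}{\theta(u+Q-P)\,\theta(u+Q'-P')}\,
\frac{E(P,P')E(Q',Q)}{E(P,Q')E(P',Q)}.
\]
Put $P'=R$ and expand to first order at $Q'=R$. With $\partial_R=\sum\omega_i(R)\partial_i$ this gives
\[
\frac{S(P,R)S(R,Q)}{S(P,Q)}=\partial_R\log S(P,Q)+d_R\log\frac{E(R,Q)}{E(R,P)}.
\]
Add the same formula with $P$ and $Q$ exchanged, and multiply by $-\Omega(P,Q)$. Since $T(P,Q,R)=-\partial_R\Omega(P,Q)$, we find
\begin{equation}\label{cyc}
T_{123}=c_{123}+c_{132},\qquad c_{123}=S_{12}S_{23}S_{31}.
\end{equation}

\section{Differential relations on an arbitrary curve}

\subsection{The identities}
Put $\delta(z)=(z_1-z_2)(z_2-z_3)(z_3-z_1)$. Near the small diagonal of $C^3$, a tridifferential with at most simple poles on the three diagonals has the form $\varphi\,dz_1dz_2dz_3/\delta(z)$ with $\varphi$ holomorphic. The restriction of $\varphi$ to the small diagonal does not depend on the coordinate, so it is a constant. We call it the \emph{leading coefficient}. For $c$ it equals $1$.

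The form $N_{123}=c_{123}-c_{132}$ is alternating, has at most simple poles on the diagonals, and satisfies
\begin{equation}\label{res}
\Res_{P_1=P_2}N_{123}=-2\,\Omega_{23}.
\end{equation}
An alternating form with these properties has leading coefficient $2$, and is determined by $\Omega$ up to an element of $\Lambda^3H^0(K)$. The functions $1$ and $\wp_{ij}$ are linearly independent, because the double pole of $\wp_{ij}$ is $\theta_i\theta_j/\theta^2$ and the Gauss map of $\Theta$ is dominant. So (\ref{res}) is solvable for all values of the $\wp_{ij}$, and we can write
\begin{equation}\label{N}
N=N^0+\sum_{i\le j}\wp_{ij}N^{ij}+\sum_{i<j<k}\nu_{ijk}\,\omega_i\wedge\omega_j\wedge\omega_k .
\end{equation}
Here $N^0$ and the $N^{ij}$ are fixed alternating forms with the residues prescribed by (\ref{gen}) and (\ref{res}). This defines $\binom g3$ functions $\nu_{ijk}$ on $J\setminus\Theta$.

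These functions have at most double poles on $\Theta$. Indeed, at a smooth point of $\Theta$ the kernel $\theta(u)S$ has no pole on $\Delta$, so by K\"unneth it is a product $s(P)t(Q)$. Then $\theta^3c$ is symmetric there and $\theta^3N$ vanishes.

From (\ref{klein}) we have $c_{123}c_{132}=-\Omega_{12}\Omega_{23}\Omega_{31}$, that is,
\begin{equation}\label{I}
T_{123}^2=N_{123}^2-4\,\Omega_{12}\Omega_{23}\Omega_{31}.
\end{equation}
Next put
\[
U=\Omega_{24}c_{123}c_{134},\qquad V=\Omega_{13}c_{124}c_{234},
\]
and let $\bar U,\bar V$ be obtained by reversing each cycle. Both $U$ and $V$ equal $-\Omega_{13}\Omega_{24}S_{12}S_{23}S_{34}S_{41}$, and likewise $\bar U=\bar V$. The equation $U-\bar U=V-\bar V$ reads
\begin{equation}\label{II}
\Omega_{24}(T_{123}N_{134}+N_{123}T_{134})=\Omega_{13}(T_{124}N_{234}+N_{124}T_{234}).
\end{equation}

Now regard the $\wp_{ij},\wp_{ijk},\nu_{ijk}$ as independent coordinates. Define $\Omega,T,N$ by (\ref{gen}) and (\ref{N}), and put $c=\frac12(T+N)$. Equations (\ref{I}) and (\ref{II}) take values in finite dimensional spaces of sections. Their coefficients are therefore finitely many polynomials of degree at most three, and they define a scheme $\mathcal X$. We shall show that the morphism $J\setminus\Theta\to\mathcal X$ is an isomorphism.

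\subsection{The solutions}\label{points}
Take any numbers $\wp_{ij},\wp_{ijk}$ for which $T^2+4\Omega_{12}\Omega_{23}\Omega_{31}$ is the square of a meromorphic tridifferential $N$. Then $N$ has at most simple poles on the diagonals and leading coefficient $\pm2$. Choose the sign $+$. A permutation of the arguments takes $N$ to $\pm N$, and the leading coefficient shows that $N$ is alternating. So $c=\frac12(T+N)$ is cyclically invariant, has leading coefficient $1$, and satisfies $c_{123}c_{132}=-\Omega_{12}\Omega_{23}\Omega_{31}$.

View $\Omega$ as a holomorphic section of $K^{\boxtimes2}(2\Delta)$. Its zero divisor misses $\Delta$, and so contains no fibre of either projection. Hence the divisors of $\Omega_{12},\Omega_{23},\Omega_{31}$ on $C^3$ have pairwise no common component. View $c$ as a holomorphic section of $K^{\boxtimes3}(\Delta_{12}+\Delta_{23}+\Delta_{31})$. Its zero divisor is contained in the sum of those three divisors, so by cyclic invariance it equals
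\[
Z_{12}+Z_{23}+Z_{31}
\]
for a unique effective divisor $Z$ on $C^2$ which misses $\Delta$.

Restricting to a fixed value of $P_3$ shows that $\cO(Z)\cong(L\boxtimes L')(\Delta)$ for some line bundles $L,L'$ on $C$. As $Z$ misses $\Delta$, we have $LL'\cong K$, and the section with divisor $Z$ has a non-zero constant residue. By Section 2, $L\in J\setminus\Theta$ and $Z$ is the divisor of the Szeg\H o kernel $S$ of $L$.

Now $c$ and $S_{12}S_{23}S_{31}$ have the same divisor and leading coefficient, so they are equal. Thus $T$ and $N$ are the forms belonging to $L$. So is $\Omega$, since $c_{123}c_{132}$ determines its divisor and its pole is normalized. Finally $L$ is unique, because $Z$ determines it. In particular $J\setminus\Theta\to\mathcal X$ is bijective.

\subsection{The tangent spaces}
Let $(\dot\Omega,\dot T,\dot N)$ be a Zariski tangent vector to $\mathcal X$. We keep the notation $L,S,Z$ for the point at which it is attached.

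On $\mathcal X$, (\ref{I}) gives $U\bar U=V\bar V$, and (\ref{II}) says that $\varepsilon=U-V$ equals $\bar U-\bar V$. Hence $\varepsilon(U+\bar U)=\varepsilon^2$. At our point $\varepsilon=0$, while $U+\bar U\neq0$ because $\bar U/U=1$ on the small diagonal of $C^4$. Therefore $\dot U=\dot V$.

Introduce the rational functions $\gamma=\dot c/c$ on $C^3$ and $\mu=\dot\Omega/\Omega$ on $C^2$. The poles of $\gamma$ are bounded by $Z_{12}+Z_{23}+Z_{31}$, and $\gamma$ vanishes on the small diagonal. The function $\mu$ is symmetric and has no pole along a fibre. The linearized equations are
\begin{align*}
\gamma_{123}+\gamma_{132}&=\mu_{12}+\mu_{23}+\mu_{31},\\
\mu_{24}+\gamma_{123}+\gamma_{134}&=\mu_{13}+\gamma_{124}+\gamma_{234}.
\end{align*}
They say that $\alpha_{123}=\gamma_{123}-\frac12(\mu_{12}+\mu_{23}+\mu_{31})$ is alternating and that $\alpha_{123}=\alpha_{124}+\alpha_{234}+\alpha_{314}$. Fix $R\in C$ and put $\phi(P,Q)=\alpha(P,Q,R)+\frac12\mu(P,Q)$. Then
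\begin{equation}\label{cob}
\gamma_{123}=\phi_{12}+\phi_{23}+\phi_{31},\qquad \phi_{12}+\phi_{21}=\mu_{12}.
\end{equation}

For general $R'$ the first equation gives
\[
\phi(P,Q)=\gamma(P,Q,R')-\phi(Q,R')-\phi(R',P).
\]
So, apart from fibres, the poles of $\phi$ are bounded by $Z$. Along a fibre $P=P_0$, the principal part of $\phi$ is that of $-\phi(R',P)$. It is thus a principal part $\pi_{P_0}(P)$ independent of $Q$. By the second equation of (\ref{cob}), the principal part along $Q=P_0$ is $-\pi_{P_0}(Q)$.

The $\pi_{P_0}$ depend linearly on the tangent vector. Impose the $g$ linear conditions $\sum_{P_0}\Res(\pi_{P_0}\omega_i)=0$. Then some rational function $\beta$ on $C$ has exactly these principal parts, and
\[
\phi(P,Q)-\beta(P)+\beta(Q)\in H^0(C^2,\cO(Z)).
\]
By Section 2 this space consists of constants. So $\gamma$ is constant by (\ref{cob}), and hence zero. It follows that $\dot T=\dot N=0$, and then $\dot\Omega=0$ by (\ref{res}).

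Every tangent space of $\mathcal X$ therefore has dimension at most $g$. By Section \ref{points}, $\mathcal X$ is irreducible of dimension $g$, so it is smooth. A bijective morphism of smooth complex varieties is an isomorphism, and we conclude that $\mathcal X\cong J\setminus\Theta$.

The $\nu_{ijk}$ can be eliminated. Near a point of the small diagonal, $\delta(z)N/dz_1dz_2dz_3$ is a power series with constant term $2$. By (\ref{I}) the coefficients of its square are polynomials in the $\wp_{ij}$ and $\wp_{ijk}$. Solving recursively, so are its own coefficients. Finitely many of these determine $N$ linearly, so the $\nu_{ijk}$ are such polynomials too. We have proved the following.

\begin{theorem}\label{all}
Let $C$ be any compact Riemann surface of genus $g\ge1$.
\begin{enumerate}
\item The functions $\wp_{ij},\wp_{ijk}$ give a closed embedding of $J\setminus\Theta$ in affine space. A point lies in the image if and only if $T_{123}^2+4\Omega_{12}\Omega_{23}\Omega_{31}$ is the square of a meromorphic tridifferential on $C^3$.
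\item The ideal of all polynomial relations among the $\wp_{ij},\wp_{ijk},\nu_{ijk}$ is generated by the coefficients of \textup{(\ref{I})} and \textup{(\ref{II})}.
\end{enumerate}
\end{theorem}

\subsection{A remark on plane quartics}
For a smooth plane quartic there is one extra function $\nu=\nu_{123}$. In this case (\ref{I}) gives each of the $55$ products $\wp_{ijk}\wp_{lmn}$ as a polynomial of degree at most three in the $\wp_{ij}$ and $\nu$, with no normal form assumed.

To see this, note that the curve lies on no conic. The values of $T^2$ therefore span all the squares $(\sum\wp_{ijk}a_ib_jd_k)^2$ with $a,b,d\in\C^3$. Their span is a $GL_3$-submodule of $S^2(S^3\C^3)$, which is the sum of two irreducibles, of highest weights $(6)$ and $(4,2)$. The span contains $\wp_{111}^2$, which lies in the first summand, and $\wp_{112}^2$, which does not. So it is the whole space.

\section{Differential relations in the hyperelliptic case}

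\subsection{The bordered determinant}
Let $C$ be the curve
\[
y^2=f(x)=\sum_{i=0}^{2g+2}\binom{2g+2}{i}a_ix^i,
\]
where $f$ has distinct roots as a binary form of degree $2g+2$. Take $\omega_i=x^{i-1}dx/y$ and
\[
B=\frac{y_1y_2+F(x_1,x_2)}{2(x_1-x_2)^2}\frac{dx_1dx_2}{y_1y_2},\qquad
F(x,z)=\sum_{r,s=0}^{g+1}\binom{g+1}{r}\binom{g+1}{s}a_{r+s}x^rz^s .
\]
This is the covariant choice made in \cite{A2008}. Define a symmetric matrix $h$ and an alternating tensor $A$, with indices running from $1$ to $g+2$, by
\begin{align*}
h(x,z)=\sum h_{rs}x^{r-1}z^{s-1}&=F(x,z)-2(x-z)^2\sum\wp_{ij}x^{i-1}z^{j-1},\\
\sum A_{rst}x_1^{r-1}x_2^{s-1}x_3^{t-1}&=\delta(x)\sum\wp_{ijk}x_1^{i-1}x_2^{j-1}x_3^{k-1}.
\end{align*}
Explicitly, with $\wp_{ijk}=0$ when an index lies outside $\{1,\dots,g\}$,
\[
A_{rst}=\sum_{\tau\in S_3}\sgn(\tau)\,\wp_{r+1-\tau(1),\,s+1-\tau(2),\,t+1-\tau(3)}.
\]
Both generating polynomials are $SL_2$-covariant of degree $g+1$ in each variable. The $A_{rst}$ with $r<s<t$ are a basis of the linear forms in the $\wp_{ijk}$. As the $\wp_{ij}$ range freely, $h$ ranges over all symmetric matrices with $h(x,x)=f(x)$.

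Let $\mathcal H=x^*\cO(1)$, let $\iota$ be the hyperelliptic involution, and let $L\in J\setminus\Theta$. Then $(x_1-x_2)S_{12}$ is a holomorphic section of $L\mathcal H\boxtimes KL^{-1}\mathcal H$, and each factor has a two dimensional space of sections. So
\[
S_{12}=\frac{t(P_2)s(P_1)}{x_1-x_2}
\]
with a column $s$ and a row $t$, each of length two. Since $S$ has residue $1$ on $\Delta$ and no other pole, $t(P)s(P)=dx$ and $t(\iota P)s(P)=0$. Hence $\Pi=st/dx$ is a projector of rank one and $\Pi(P)+\Pi(\iota P)=1$. The entries of $st$ are sections of $K\mathcal H^2$, which have the form $(q(x)+\lambda y)dx/y$ with $\deg q\le g+1$. Therefore
\begin{equation}\label{M}
\Pi=\tfrac12\bigl(1+M(x)/y\bigr),\qquad \tr M=0,\quad M^2=f,\quad \deg M\le g+1,
\end{equation}
for a polynomial matrix $M$. Equations (\ref{klein}) and (\ref{cyc}) become
\begin{equation}\label{traces}
\Omega_{12}=\tr(\Pi_1\Pi_2)\frac{dx_1dx_2}{(x_1-x_2)^2},\qquad
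c_{123}=\tr(\Pi_1\Pi_3\Pi_2)\frac{dx_1dx_2dx_3}{\delta(x)}.
\end{equation}

Write $M(x)=m(x)\cdot\sigma$, where $\sigma$ is the triple of Pauli matrices and $m(x)=\sum m_rx^{r-1}$ with $m_r\in\C^3$. Then
\begin{align*}
\tr M(x)M(z)&=2\,m(x)\cdot m(z),\\
\tr M(x_1)M(x_2)M(x_3)&=2\sqrt{-1}\,\det(m(x_1),m(x_2),m(x_3)).
\end{align*}
Comparing (\ref{traces}) with (\ref{gen}), and using $T_{123}=c_{123}+c_{132}$, we get
\begin{equation}\label{gram}
h_{rs}=m_r\cdot m_s,\qquad A_{rst}=-\tfrac{\sqrt{-1}}2\det(m_r,m_s,m_t).
\end{equation}
For triples $I,I'$ let $h_{II'}$ be the submatrix with rows $I$ and columns $I'$. It follows from (\ref{gram}) that
\begin{gather}
A_IA_{I'}=-\tfrac14\det h_{II'},\label{quad}\\
h_{qr}A_{stv}-h_{qs}A_{rtv}+h_{qt}A_{rsv}-h_{qv}A_{rst}=0.\label{lin}
\end{gather}

For a $(g+2)\times(g-1)$ matrix $\mathbf l$ define
\[
A(\mathbf l)=\sum_I\sgn(I,I^c)\,A_I\det\mathbf l_{I^c},
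\]
where $I$ runs over increasing triples and $\mathbf l_{I^c}$ consists of the complementary rows. Let $m$ be the matrix with rows $m_r$. Laplace expansion gives $A(\mathbf l)=-\frac{\sqrt{-1}}2\det(m\ \mathbf l)$. Taking determinants in
\[
\begin{pmatrix}m&\mathbf l&0\\0&0&1_{g-1}\end{pmatrix}
\begin{pmatrix}m^T&0\\0&1_{g-1}\\ \mathbf k^T&0\end{pmatrix}
=\begin{pmatrix}h&\mathbf l\\ \mathbf k^T&0\end{pmatrix}
\]
we obtain
\begin{equation}\label{border}
A(\mathbf l)A(\mathbf k)=\frac{(-1)^g}{4}\begin{vmatrix}h&\mathbf l\\ \mathbf k^T&0\end{vmatrix}.
\end{equation}
Borders made of coordinate vectors give back (\ref{quad}).

\subsection{The ideal of relations}
We use the fundamental theorems for $SO_3$ \cite[II.9, II.17]{Weyl}. The invariants of a set of vectors in $\C^3$ are generated by their scalar products and their determinants. In the normalization (\ref{gram}), the relations among these are generated by (\ref{quad}), (\ref{lin}) and the $4\times4$ minors of $h$. Those minors lie in the ideal of (\ref{quad}) and (\ref{lin}), by expansion along a row.

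Let $\mathfrak a$ be the ideal generated by (\ref{quad}) and (\ref{lin}) in the polynomial ring on the symbols $\wp_{ij},\wp_{ijk}$. Let $Y\subset\C^{3(g+2)}$ be the scheme defined by the coefficients of $m(x)\cdot m(x)-f(x)$. These coefficients are invariants, and taking $SO_3$-invariants is exact. Hence
\[
\C[\wp_{ij},\wp_{ijk}]/\mathfrak a\cong\cO(Y)^{SO_3}.
\]

The scheme $Y$ is smooth. Indeed, at a point of $Y$ the three components of $m(x)$ have no common zero on $\mathbb P^1$, since $f$ has no double root. Two general linear combinations of them are then coprime forms of degree $g+1$, and so generate all forms of degree $2g+2$. Thus the differential $\dot m\mapsto2\,m\cdot\dot m$ is onto. In particular $\mathfrak a$ is a radical ideal.

Every zero of $\mathfrak a$ comes from a point of $Y$, hence from a matrix $M$ as in (\ref{M}). Define $\Omega$ and $c$ by (\ref{traces}). Because $\Pi$ has rank one, $c_{123}c_{132}=-\Omega_{12}\Omega_{23}\Omega_{31}$. So $T^2+4\Omega_{12}\Omega_{23}\Omega_{31}$ is a square, and by Theorem \ref{all} the zero lies in the image of $J\setminus\Theta$. Therefore $\mathfrak a$ is the full ideal of relations.

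The equations (\ref{quad}) alone have the same zeros. They make the third compound of $h$ a matrix of rank at most one, so $h$ has rank at most three and $h=mm^T$ for some $m$. They then determine $A$ up to sign, and (\ref{gram}) holds for $m$ or $-m$. To summarize:

\begin{theorem}\label{hyp}
Identity \textup{(\ref{border})} holds for every hyperelliptic curve of genus $g\ge1$, and its set of solutions is exactly the embedded affine Jacobian. The ideal of all polynomial relations among the $\wp_{ij}$ and $\wp_{ijk}$ is generated by \textup{(\ref{quad})} and \textup{(\ref{lin})}.
\end{theorem}

\subsection{Remarks}
\subsubsection{}
For $g=1$, (\ref{border}) is $\wp'^2=-\frac14\det h$. For $g=3$ we have
\[
A_{345}=\wp_{333},\quad A_{245}=\wp_{233},\quad A_{235}=\wp_{223}-\wp_{133},\quad A_{234}=\wp_{222}-2\wp_{123},
\]
and so on. The case $\mathbf l=\mathbf k$ is then the main formula of \cite{A2008}, and (\ref{lin}) is the matrix equation $hA=0$ found there. For $g=2$ the factor is printed in \cite{A2008} as $-\frac14$, but the identity for $\wp_{222}^2$ in that paper requires $+\frac14$, in agreement with (\ref{border}).

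\subsubsection{}\label{half}
The solutions with $A=0$ are those where $h$ has rank at most two. They are given by
\begin{equation}\label{const}
h(x,z)=\tfrac12\bigl(f_1(x)f_2(z)+f_2(x)f_1(z)\bigr),
\end{equation}
where $f=f_1f_2$ is one of the $\frac12\binom{2g+2}{g+1}$ factorizations into forms of degree $g+1$. At such a point all $\binom{g+2}3$ directions of $A$ are tangent to the scheme defined by (\ref{quad}). So for $g\ge2$ the relations (\ref{lin}) cannot be omitted from the generators.

\section{Identities for higher derivatives}
We stay with hyperelliptic curves. Let $\mathcal D$ be the polynomial ring on symmetric symbols $\wp_{i_1\dots i_k}$, $k\ge2$, on which $\partial_l$ acts by adding an index. Let $\mathfrak q$ be the differential ideal generated by (\ref{quad}). Fix a triple $I=(r,s,t)$ and work in $\mathcal D_I=(\mathcal D/\mathfrak q)[A_I^{-1}]$.

First, (\ref{lin}) holds in $\mathcal D_I$. Fix four column indices and write $\lambda_q$ for the corresponding left side of (\ref{lin}). By expansion along the first row and (\ref{quad}), the minor of $h$ with these columns and with rows $(q,I')$ equals $-4A_{I'}\lambda_q$. Taking $q=r$ and $I'=I$ gives $\lambda_r=0$. For any $q$, exchanging two rows gives $A_{rst}\lambda_q=-A_{qst}\lambda_r=0$.

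By Theorems \ref{all} and \ref{hyp} there is therefore a homomorphism
\[
\psi:\cO(J\setminus\Theta)[A_I^{-1}]\longrightarrow\mathcal D_I
\]
sending the functions $\wp_{ij},\wp_{ijk}$ to the symbols of the same name. The map $\partial_l\psi-\psi\partial_l$ is a derivation along $\psi$ which kills every $\wp_{ij}$. By (\ref{quad}) it kills every $A_IA_{I'}$. Hence it kills $A_I$, then every $A_{I'}$, and so it is zero. Thus $\psi$ commutes with the $\partial_l$, and it follows that $\psi$ is onto. Evaluation on the actual $\wp$-functions is a left inverse of $\psi$, so evaluation is injective on $\mathcal D_I$.

We can also solve the equations. Let $\Phi$ be holomorphic on a connected open subset of $\C^g$, and suppose that $-\Phi_{ij}$ and $-\Phi_{ijk}$ satisfy (\ref{quad}). If the $\Phi_{ijk}$ vanish identically, then $h$ is one of the constants (\ref{const}).

Otherwise Theorems \ref{all} and \ref{hyp} give a holomorphic map $\Psi$ into $J\setminus\Theta$ with $\wp_{ij}\circ\Psi=-\Phi_{ij}$ and $\wp_{ijk}\circ\Psi=-\Phi_{ijk}$. By the chain rule,
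\[
\sum_l(\partial_k\Psi_l-\delta_{kl})\,\wp_{ijl}\circ\Psi=0 .
\]
At a point where some $A_I\ne0$, a tangent vector killing all $\wp_{ij}$ also kills all $\wp_{ijk}$, by (\ref{quad}). It is then zero, by Theorem \ref{all}. So $\partial_k\Psi_l=\delta_{kl}$ on a dense open set, and $\Psi$ is a translation. This proves:

\begin{theorem}\label{diff}
Let $C$ be hyperelliptic and let $I$ be any triple of distinct indices. If $G$ is a polynomial identity among the $\wp$-functions with any numbers of indices, then $A_I^kG\in\mathfrak q$ for some $k$. The local solutions of \textup{(\ref{border})}, regarded as a system of differential equations, are the translates $\wp_{ij}(u+u_0)$ and the constants \textup{(\ref{const})}.
\end{theorem}

In particular Baker's four-index equations \cite{B1903} are consequences of (\ref{border}) in every genus. The factor $A_I^k$ cannot be dropped. Each $\wp_{ijkl}$ is a polynomial in the $\wp_{ij}$ and $\wp_{ijk}$. If a constant solution satisfied these identities, all $\wp_{ijk}$ and $\wp_{ijkl}$ would vanish at a point, and the map of Theorem \ref{all} would not be an immersion.

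\section{Differential relations in the non-hyperelliptic case}
Let $C$ be non-hyperelliptic, and put $n=g-1\ge2$. For $v\in\C^g$ write $\wp_{vv}=\sum\wp_{ij}v_iv_j$, and similarly for other derivatives. We shall show that $\wp_{vvv}^2$ cannot be a polynomial of degree at most three in the $\wp_{ij}$ for all $v$. The argument compares poles at the points of a general fibre of the Gauss map.

\subsection{A fibre of the Gauss map}
Let $\xi=\sum\xi_i\omega_i$ be a general holomorphic differential, which we also regard as a covector on $\C^g$. Put $W=\ker\xi$. The differential has simple zeros $P_1,\dots,P_{2n}$. Choose a coordinate $z_a$ at $P_a$ in which $\xi=-z_adz_a$, and let $w_a\in W$ be the vector with components $(\omega_i/dz_a)(P_a)$. By the general position theorem \cite[III.1]{ACGH}, any $n$ of the $w_a$ are a basis of $W$. We write them as columns in a fixed basis of $W$. The residue theorem, applied to $\omega_i\omega_j/\xi$, gives
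\begin{equation}\label{iso}
\sum_{a=1}^{2n}w_aw_a^T=0.
\end{equation}

For an $n$-subset $D\subset\{1,\dots,2n\}$, the class $e_D$ of $\sum_{a\in D}P_a$ is a smooth point of $\Theta$ with tangent space $W$. When working at $e_D$ we multiply $\theta$ by the constant that makes its gradient there equal to $\xi$. Let $H_D$ be its Hessian at $e_D$, restricted to $W$. Differentiating $\theta(e_D+\sum_{a\in D}\int_{P_a}^{z_a}\omega)=0$ twice gives $H_D(w_a,w_b)=\delta_{ab}$ for $a,b\in D$. Thus
\begin{equation}\label{H}
H_D=\Bigl(\sum_{a\in D}w_aw_a^T\Bigr)^{-1}.
\end{equation}
By (\ref{iso}), $H_{D^c}=-H_D$. Hence $H_D(w_a,w_a)=\epsilon_a(D)$, where $\epsilon_a(D)$ is $1$ if $a\in D$ and $-1$ otherwise.

Define operators between functions on subsets of consecutive sizes by
\[
(\mathsf u\varphi)(D)=\sum_{a\in D}\varphi(D\setminus a),\qquad
(\mathsf d\varphi)(D)=\sum_{a\notin D}\varphi(D\cup a).
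\]
They are adjoint for the standard Hermitian products. On functions of $(n-1)$-subsets a count gives $\mathsf{du}-\mathsf{ud}=2$, so $\mathsf u$ is injective there.

Put $\rho(D)=\det(w_a:a\in D)^2$, which is never zero. For an $(n-1)$-subset $D'$ let $\ell_{D'}(w)$ be the determinant of the $w_a$, $a\in D'$, together with $w$. By (\ref{iso}) and (\ref{H}),
\begin{equation}\label{harm}
(\mathsf d\rho)(D')=\sum_{a=1}^{2n}\ell_{D'}(w_a)^2=0,\qquad
\rho(D)H_D=\sum_{a\in D}\ell_{D\setminus a}^2 .
\end{equation}
We need two facts.

\smallskip
(a) \emph{The $H_D$ span the space of quadratic forms on $W$.}

By (\ref{harm}) and the injectivity of $\mathsf u$, a linear functional which kills all $H_D$ kills all $\ell_{D'}^2$. Let $t_1,\dots,t_n$ be the coordinates dual to $w_1,\dots,w_n$, and write $w_{n+1}=\sum k_aw_a$, where all $k_a\ne0$. Up to scalars the $\ell_{D'}$ include all $t_a$ and all $k_bt_a-k_at_b$ with $a\ne b$. The squares of these span all quadratic forms, which proves (a).

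\smallskip
(b) \emph{Let $\mathcal U$ be the space of functions of $D$ spanned by $1$ and the $2\times2$ minors of $H_D$. Then $\epsilon_a\epsilon_b\notin\mathcal U$ for some $a\ne b$.}

By (\ref{H}) and Jacobi's theorem on complementary minors, $\rho(D)$ times a $2\times2$ minor of $H_D$ is, up to sign, a minor of order $n-2$ of $\sum_{a\in D}w_aw_a^T$. By the Cauchy--Binet formula this is the sum, over the $(n-2)$-subsets of $D$, of a function of the subset. It therefore lies in the image of $\mathsf u$ and is orthogonal to $\ker\mathsf d$.

Suppose that $\epsilon_a\epsilon_b\in\mathcal U$. Then $(\epsilon_a\epsilon_b-\kappa)\rho$ is orthogonal to $\ker\mathsf d$ for some constant $\kappa$. Pairing with $\rho\in\ker\mathsf d$ gives
\[
\kappa=\frac{\sum_D\epsilon_a\epsilon_b|\rho|^2}{\sum_D|\rho|^2}>-1,
\]
because some $D$ contains both $a$ and $b$. Let $\tau$ be the transposition $(a\,b)$. The function $\rho-\tau\rho$ lies in $\ker\mathsf d$ and is supported where $\epsilon_a\epsilon_b=-1$. Pairing with it gives
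\[
0=(1+\kappa)\langle\rho,\rho-\tau\rho\rangle=\tfrac12(1+\kappa)\|\rho-\tau\rho\|^2,
\]
so $\rho=\tau\rho$. If this held for all $a\neq b$, then $\rho$ would be a non-zero constant, contrary to $\mathsf d\rho=0$. This proves (b).

\subsection{Comparison of poles}
Suppose that $\wp_{vvv}^2$ is a polynomial of degree at most three in the $\wp_{ij}$ for every $v$. Additive constants do not affect this property, so we take $B=B_0$. The matrix of the $\wp_{ij}$ is then
\[
\wp=\theta^{-2}(\eta\eta^T-\theta H),
\]
where $\eta$ and $H$ are the gradient and Hessian of $\theta$. Direct expansion gives
\begin{equation}\label{four}
\wp_{vvv}^2-4\wp_{vv}^3=\theta^{-4}\bigl(\theta_v^2(4\theta_v\theta_{vvv}-3\theta_{vv}^2)+O(\theta)\bigr).
\end{equation}
Fix $v$. By assumption the left side is $G_3(\wp)+G_2(\wp)+G_1(\wp)+G_0$, with $G_k$ homogeneous of degree $k$.

There is no pole of order six, so $G_3(\xi\xi^T)=0$ for general $\xi$. Thus $G_3$ vanishes on all matrices of rank one. Its differential at $\xi\xi^T$ therefore kills the forms $\xi\zeta^T+\zeta\xi^T$, and so depends only on the restriction of its argument to $W$.

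There is no pole of order five, so this differential kills every $H_D$. By (a) it is zero. The cubic $G_3$ is thus singular at every matrix of rank one, and so vanishes on the line joining any two of them. Hence it vanishes on symmetric matrices of rank at most two. The ideal of that variety is generated by the $3\times3$ minors \cite[II.17]{Weyl}, so $G_3$ is a linear combination of these minors.

In a basis adapted to $W$, the matrix $\xi\xi^T$ has a single non-zero entry. The coefficient of $\theta^2$ in $G_3(\xi\xi^T-\theta H)$ is therefore a combination of $2\times2$ minors of $H|_W$, with coefficients depending only on $\xi$ and $v$. The only other contribution to the pole of order four is $G_2(\xi\xi^T)$, which does not depend on $D$. By (\ref{four}), the function
\[
D\longmapsto\xi(v)^2\bigl(4\xi(v)\theta_{vvv}(e_D)-3\theta_{vv}(e_D)^2\bigr)
\]
belongs to $\mathcal U$.

Now keep $\xi$ fixed and vary $v$. The bracket belongs to $\mathcal U$ whenever $\xi(v)\ne0$, and hence for all $v$ by continuity. For $v\in W$ this says that $H_D(v,v)^2\in\mathcal U$. Polarizing,
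\[
H_D(v,v)H_D(w,w)+2H_D(v,w)^2\in\mathcal U\qquad(v,w\in W).
\]
Also $H_D(v,v)H_D(w,w)-H_D(v,w)^2\in\mathcal U$, being a combination of minors. So $H_D(v,v)H_D(w,w)\in\mathcal U$. Taking $v=w_a$ and $w=w_b$ gives $\epsilon_a\epsilon_b\in\mathcal U$ for all $a,b$, which contradicts (b).

The vectors $v$ for which $\wp_{vvv}^2$ is such a polynomial form a Zariski closed set, and we have shown that it is proper. Together with (\ref{quad}) this gives:

\begin{theorem}\label{only}
The products $\wp_{ijk}\wp_{lmn}$ are all polynomials of degree at most three in the $\wp_{ij}$ if and only if $C$ is hyperelliptic. On a non-hyperelliptic curve, $\wp_{vvv}^2$ is not such a polynomial for general $v$.
\end{theorem}

\section{Conclusions}
The bordered determinant formula holds for all hyperelliptic curves, where it implies every other identity, and no other curve has a cubic formula in the $\wp_{ij}$ alone. On an arbitrary curve its role is taken by (\ref{I}), and that of the linear relations (\ref{lin}) by (\ref{II}). The cost is the alternating tensor $\nu_{ijk}$.

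Two things are less explicit for non-hyperelliptic curves. The fixed forms $N^0$ and $N^{ij}$ are specified by their residues, and we have not written them in terms of the coefficients of a plane model. Also, in genus at least four, (\ref{I}) gives a closed form only for the combinations of products $\wp_{ijk}\wp_{lmn}$ that occur in $T^2$. Every relation involving the other products lies in the ideal of Theorem \ref{all}, but we have no single formula for them.

\end{document}
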